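\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bc}{{\mathbf c}}

\title{Voter Model Perturbations in One Dimension\\ without the Brownian Net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman, Ravishankar and Schertzer proved that nearest neighbor voter models on
$\Z$ with weak bulk and boundary nucleation of colors have a diffusive scaling
limit, which at each positive time divides the line into locally finitely many
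intervals of constant color. Their proof passes through the Brownian net with
killing and its relevant separation points. We give a short proof of their
theorem which, apart from textbook tools, uses only the invariance principle
for finitely many coalescing random walks. We make boundary nucleation $M$
times rarer and let it read two sites that are $M$ times further apart. A
telescoping sum shows that, at lattice spacing $\eps$, this changes the finite
dimensional distributions by $O(\sqrt{M\eps})$. When $M\eps$ is held fixed, the
color genealogy branches at a bounded rate and its convergence is elementary.
\end{abstract}

\section{Introduction}

\subsection{Voter model perturbations on the line}

Many models in population biology and statistical physics differ from the voter
model only through rare additional transitions. In dimensions $d\ge3$, Cox,
Durrett and Perkins \cite{CDP13} showed that such voter model perturbations
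(VMP) are governed on large scales by reaction-diffusion equations. On the line
the limit stays random. For nearest neighbor rules it was studied by Fontes,
Isopi, Newman and Ravishankar \cite{FINR06} when new colors appear only in the
bulk. Newman, Ravishankar and Schertzer \cite{NRS17} treated the case where
they also appear at the boundaries between colors, as happens in stochastic
Potts models at low temperature. They named the limit the continuum voter model
perturbation (CVMP).

The difficulty with boundary nucleation is that the dual random walks branch at
a rate that diverges under diffusive scaling. In \cite{NRS17} one passes to the
limit in the whole genealogy, extracts a finite ``reduced graph'' from the
limit, and proves that the discrete reduced graphs converge to it. This relies
on the Brownian net \cite{SS08}, the classification of its special points
\cite{SSS09}, the convergence of its relevant separation points \cite{SSS14},
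and the invariance principle for the net with killing \cite{NRS15}. We know of
no other proof. The purpose of this paper is to give one that needs none of
these results.

\subsection{Simple VMP and the main theorem}

A \emph{site} is a point $v=(x,t)\in\Z^2$ with $x+t$ odd and $t\ge0$, and we
call $t$ its \emph{level}. The colors are $1,\dots,q$. Let $\lambda$, $p^n$ and
$g^n_{i,j}$, $1\le i,j\le q$, be probability distributions on the colors, with
$g^n_{i,i}=\delta_i$. Let $b_n,\kappa_n\ge0$ satisfy $b_n+\kappa_n\le1$.

The \emph{simple VMP} with these parameters is the following random coloring
$\theta^n$ of the sites. The colors at level $0$ are i.i.d.\ with law
$\lambda$. Given the colors up to level $t$, those at level $t+1$ are
independent, and $\theta^n(x,t+1)$ has law
\begin{equation}\label{rule}
(1-b_n-\kappa_n)\,\frac{\delta_i+\delta_j}{2}+b_n\,g^n_{i,j}+\kappa_n\,p^n,
\qquad i=\theta^n(x-1,t),\quad j=\theta^n(x+1,t).
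\end{equation}
The second term is the boundary noise and the third is the bulk noise. We do
not assume that $g^n_{i,j}=g^n_{j,i}$.

Write $S_\eps(x,t)=(\eps x,\eps^2t)$ and $\R^+=(0,\infty)$, and identify a set
containing one color with that color. The following is Theorem 1.1 of
\cite{NRS17}.

\begin{teo}\label{main}
Fix $b,\kappa\ge0$ and distributions $\lambda$, $p$, $\{g_{i,j}\}$ on the
colors, with $g_{i,i}=\delta_i$. There is a random map $\theta$, assigning a
set of colors to each point of $\R\times\R^+$, such that:
\begin{enumerate}
\item At each fixed point $(x,t)$, almost surely $|\theta(x,t)|=1$.
\item (Coarsening) At each fixed time $t$, the following holds almost surely.
We have $|\theta(x,t)|\le2$ for all $x$, the set $\{x:|\theta(x,t)|=2\}$ is
locally finite, and on each interval of its complement $\theta(\cdot,t)$ is a
single constant color.
\item (Scaling Limit) Let $0<\eps_n\to0$, and let $\theta^n$ be simple VMP's
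with i.i.d.\ initial colors of law $\lambda$, whose parameters satisfy
\begin{equation}\label{hyp1}
b_n/\eps_n\to b,\qquad \kappa_n/\eps_n^2\to\kappa,\qquad
g^n_{i,j}\to g_{i,j},\qquad p^n\to p .
\end{equation}
Let $\bv_n=(v_n^1,\dots,v_n^k)$ be deterministic sites with
\begin{equation}\label{hyp2}
S_{\eps_n}(v^i_n)\to z^i\in\R\times\R^+,\qquad i=1,\dots,k.
\end{equation}
Then $\theta^n(\bv_n):=(\theta^n(v^1_n),\dots,\theta^n(v^k_n))$ converges in
law to $(\theta(z^1),\dots,\theta(z^k))$.
\end{enumerate}
\end{teo}

\begin{rmk}
The points $z^i$ may have different times and need not be distinct. Time $0$
has to be excluded unless $\lambda$ is a point mass. Indeed, two sites of level
$1$ near the origin have equal colors if they coincide, and independent colors
if they are at distance at least $4$. So (3) cannot hold with $z^1=z^2=(0,0)$.
\end{rmk}

\subsection{Long range nucleation and its dual}\label{range}

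We embed the simple VMP in a family of models indexed by an integer $M\ge1$,
the \emph{range}. Equip each site $v=(x,t)$ with $t\ge1$ with the following
variables, all of them independent:
\begin{itemize}
\item a uniform \emph{sign} $\omega_v\in\{-1,1\}$;
\item a \emph{type}, which is \emph{branch} with probability $b_n/M$,
\emph{kill} with probability $\kappa_n$, and \emph{walk} otherwise;
\item a uniform variable $U_v\in[0,1]$, used to sample a color when one is
needed.
\end{itemize}
The \emph{first parent} and the \emph{second parent} of $v$ are
\[
v'=(x+\omega_v,\,t-1),\qquad v''=(x+\omega_v-2M\omega_v,\,t-1).
\]
Color level $0$ as before, independently of these variables, and proceed
upward. A walk site copies its first parent. A kill site samples from $p^n$. A
branch site samples from $g^n_{i,j}$, where $i$ and $j$ are the colors of its
two parents read from left to right. Denote the resulting coloring by
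$\theta^n_M$. For $M=1$ the rule is (\ref{rule}), so we may take
$\theta^n=\theta^n_1$.

\medskip
{\bf Walks.} The \emph{walk from $v$} is the sequence $v,v',(v')',\dots$ of
successive first parents. It depends only on the signs. The walks from
different sites are coalescing simple random walks running downward.

\medskip
{\bf Ancestors.} The \emph{ancestors} of $\bv=(v^1,\dots,v^k)$ form the
smallest set that contains the $v^i$, the first parent of each of its sites of
positive level, and the second parent of each of its branch sites. (It is
convenient not to stop at kill sites.) Let $\xi_t$ be the set of ancestors at
level $t$, and let $N_t=|\xi_t|$. The set $\xi_t$ is determined by the
variables at levels greater than $t$. Given those variables, the color of each
$v^i$ of level at least $t$ is a function of the colors on $\xi_t$.

\subsection{Scaling limit}

Theorem \ref{main} will follow from two propositions. The first says that the
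range hardly matters as long as it is small on the macroscopic scale.

\begin{prop}[Change of Range]\label{compare}
Let $T\ge1$ and $0<\eps\le1$. Suppose that
\begin{equation}\label{standing}
b_n\le T\eps,\qquad \kappa_n\le T\eps^2,\qquad 1\le M\le 1/\eps,
\end{equation}
and that the levels of $\bv=(v^1,\dots,v^k)$ lie in
$[T^{-1}\eps^{-2},T\eps^{-2}]$. Then for every $\bc\in\{1,\dots,q\}^k$,
\[
\big|\P(\theta^n_M(\bv)=\bc)-\P(\theta^n(\bv)=\bc)\big|\le C\sqrt{M\eps},
\]
where $C$ depends only on $T$ and $k$.
\end{prop}

\begin{prop}[Bounded Branching Rate]\label{finite}
Assume (\ref{hyp1}) and (\ref{hyp2}). Fix $\delta\in(0,1)$ and let
$M_n=\lceil\delta/\eps_n\rceil$. Then $\theta^n_{M_n}(\bv_n)$ converges in law.
\end{prop}

The reason to expect Proposition \ref{compare} is the condition
$g^n_{i,i}=\delta_i$. A branch site acts like a walk site unless a color
boundary lies between its parents. Moving the parents $M$ times further apart
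makes this about $M$ times more likely, which compensates for the factor $1/M$
in the branching probability. For Proposition \ref{finite}, the point is that
an ancestor now branches at the finite macroscopic rate $b/\delta$.

\subsection{Perspectives and related work}

The duality with coalescing walks is classical \cite{HL75}. For $M=1$, the
construction in Section \ref{range} is essentially that of \cite{MNR13,NRS17}.
We also borrow from \cite{NRS17} the idea of defining the set $\theta(x,t)$ by
horizontal limits. Taking limits in a dual with finitely many branchings, as in
Proposition \ref{finite}, is a standard method \cite{DN94,CDP13}.

The range is changed one site at a time, which is Lindeberg's replacement
method \cite{L22}; see \cite{D23} for a different use of that method for voter
models. Lemma \ref{walks}(2) is a form of Arratia's negative correlation
inequality \cite{A81}. Density bounds like Lemma \ref{split}(1) are known for
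branching-coalescing systems \cite{SS08,SSY24}. We prove both directly. That
microscopic details of the branching disappear in the limit is also the message
of the universality theorem of Sun, Swart and Yu \cite{SSY24}, which concerns
sets of paths and is not used here. Our contribution is Proposition
\ref{compare}, together with the observation that it suffices.

Property (3) determines the finite dimensional distributions of $\theta$, so
they agree with those of the field in \cite{NRS17}. That paper also represents
the field as a coloring of the Brownian net with killing. This representation
is not part of Theorem \ref{main}, and we do not recover it.

\subsection{Outline of the rest of the paper}

Section \ref{sec-est} contains estimates on coalescing walks and color
boundaries. In Section \ref{sec-cvmp} we deduce Theorem \ref{main} from
Propositions \ref{compare} and \ref{finite}. These are proved in Sections
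\ref{sec-compare} and \ref{sec-finite} respectively.

\section{Coalescing walks and color boundaries}\label{sec-est}

In the estimates of this section and of Section \ref{sec-compare} we assume
(\ref{standing}). The letter $C$ denotes constants that depend only on $T$ and
$k$, and in particular not on $M$ or $\eps$. We set
\[
a(t)=(1+t)^{-1/2}.
\]

\subsection{Coalescing walks}

A \emph{pair of width $m\ge0$} consists of two sites of the same level at
distance $2m$. Two pairs of the same level are \emph{non-overlapping} if their
space coordinates can be written $\{x_1,x_2\}$ and $\{x_3,x_4\}$ with
$x_1\le x_2\le x_3\le x_4$. A pair \emph{survives} $t$ steps if the walks from
its two sites are still apart after $t$ steps. Let $h_t(m)$ be the probability
of this for a pair of width $m$.

\begin{lem}\label{walks}
\begin{enumerate}
\item $h_t(m)$ is nondecreasing in $m$, and $h_t(m)\le 2m\,a(t)$.
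\item Two non-overlapping pairs of widths $m$ and $m'$ both survive $t$ steps
with probability at most $h_t(m)h_t(m')$.
\end{enumerate}
\end{lem}

\begin{proof}
Until it reaches $0$, the width changes by $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. Let $Z_t$ be a sum of $t$ independent such steps.
The reflection principle gives
\[
h_t(m)=\P(-m<Z_t\le m)\le 2m\binom{2t}{t}4^{-t}\le 2m\,a(t),
\]
which proves (1).

We prove (2) by induction on $t$. The cases $t=0$ and $mm'=0$ are trivial.
After one step the pairs are still non-overlapping, with random widths $m_1$
and $m_1'$. So the probability is at most $\E[h_{t-1}(m_1)h_{t-1}(m_1')]$. If
$x_2<x_3$, the two factors are independent. If $x_2=x_3$, they are independent
given the step from the shared site, and their conditional means are monotone
in that step in opposite directions. In both cases the expectation is at most
$\E h_{t-1}(m_1)\,\E h_{t-1}(m'_1)=h_t(m)h_t(m')$.
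\end{proof}

We will use the following invariance principle, in which the walks are
continued below level $0$ by means of additional independent signs.

\begin{fact}\label{donsker}
Under (\ref{hyp2}), the walks from $v_n^1,\dots,v_n^k$, rescaled by
$S_{\eps_n}$, converge in law to coalescing Brownian motions running backward
in time from $z^1,\dots,z^k$. The convergence is for the locally uniform
topology, and holds jointly with that of the pairwise meeting times.
\end{fact}

For the paths this is the classical consequence of Donsker's theorem; see for
example \cite{FINR04}. The meeting times then converge too. Indeed, walks whose
limits are apart on a compact time interval are eventually apart on it.
Conversely, by Lemma \ref{walks}(1), two walks at distance $o(\eps_n^{-1})$
meet within $o(\eps_n^{-2})$ further steps with probability tending to one.

\subsection{A Gronwall inequality}

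For $0\le t\le T\eps^{-2}$ and $0\le\gamma\le3/2$ we have
\begin{equation}\label{elem}
\eps\le Ca(t),\qquad a(t)\le\sqrt2\,a(t+1),\qquad
\sum_{s=0}^t a(s)^\gamma\le Ca(t)^{\gamma-2}.
\end{equation}
Splitting the next sum at $t/2$, we deduce that
\begin{equation}\label{conv}
\eps\sum_{s=0}^t a(t-s)\,a(s)^\gamma\le C\eps\,a(t)^{\gamma-1}\le Ca(t)^\gamma .
\end{equation}

\begin{lem}\label{gronwall}
Let $\gamma\in\{0,1\}$ and $\tau\le T\eps^{-2}$. Suppose that
$f:\{0,\dots,\tau\}\to[0,\infty)$ satisfies
\[
f(t)\le Ca(t)^\gamma+C\eps\sum_{s<t}a(t-s)f(s).
\]
Then $f(t)\le Ca(t)^\gamma$, with a larger constant $C$.
\end{lem}

\begin{proof}
Substitute the inequality into itself. By (\ref{conv}), whose first inequality
also shows that $\sum_{s\le t} a(t-s)a(s)\le C$, we get
\[
f(t)\le Ca(t)^\gamma+C\eps^2\Sigma(t),\qquad \Sigma(t):=\sum_{s<t}f(s).
\]
Hence $\Sigma(t+1)\le(1+C\eps^2)\Sigma(t)+Ca(t)^\gamma$. Since
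$(1+C\eps^2)^\tau$ is bounded, (\ref{elem}) gives
$\eps^2\Sigma(t)\le C\eps^2a(t)^{\gamma-2}\le Ca(t)^\gamma$.
\end{proof}

\subsection{Color boundaries in the simple VMP}

Say that a pair is \emph{split} if its two sites have different colors in the
range $1$ model $\theta^n$.

\begin{lem}\label{split}
Let $r\le t\le T\eps^{-2}$. Let $\pi$ be a pair of width $1$ at level $t$, and
$\pi'$ a pair of width $m$ at level $r$.
\begin{enumerate}
\item $\P(\pi'\mbox{ is split})\le Cm\,a(r)$.
\item $\P(\pi\mbox{ and }\pi'\mbox{ are split})\le Cm\,a(r)\,a(t-r)$.
\item If $r=t$ and the pairs are non-overlapping, then
$\P(\pi\mbox{ and }\pi'\mbox{ are split})\le C\sqrt m\,a(t)^{3/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho(t)$ be the supremum, over all deterministic initial colorings, of the
probability that a given pair of width $1$ at level $t$ is split. Call a site
\emph{active} if it is a kill site, or a branch site whose parents have
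different colors. A given site of level $s+1$ is active with probability at
most
\[
\alpha(s):=\kappa_n+b_n\rho(s).
\]
This event is independent of the signs at higher levels, which determine the
walks down to level $s+1$.

Since $g^n_{i,i}=\delta_i$, an inactive site of positive level has the color of
its first parent. Therefore:
\begin{itemize}
\item[$(*)$] if a pair is split, then either it survives down to level $0$, or
one of its two walks visits an active site strictly before they meet.
\end{itemize}
Summing over the level of the active site gives
\[
\rho(t)\le h_t(1)+2\sum_{s<t}h_{t-1-s}(1)\,\alpha(s)
\le Ca(t)+C\eps\sum_{s<t}a(t-s)\rho(s),
\]
because the terms containing $\kappa_n$ add up to at most
$C\eps^2/a(t)\le Ca(t)$. By Lemma \ref{gronwall}, $\rho(t)\le Ca(t)$. A union
bound over $m$ pairs of width $1$ now gives (1). Item (2) follows from (1) and
the Markov property at level $r$, since the bound on $\rho$ is uniform in the
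initial coloring.

For (3), note that now $\alpha(s)\le C\eps\,a(s)$. By Lemma \ref{walks}, the
probability $H(s)$ that both pairs survive $s$ steps satisfies
\[
H(s)\le h_s(1)\,h_s(m)^{1/2}\le C\sqrt m\,a(s)^{3/2}.
\]
Suppose that both pairs are split, and that they do not both survive down to
level $0$. Apply $(*)$ to a pair whose walks meet first. It shows that one of
the four walks visits an active site at a level where both pairs still survive.
So the probability in (3) is at most
\[
H(t)+4\sum_{s<t}H(t-1-s)\,\alpha(s)\le C\sqrt m\,a(t)^{3/2},
\]
by (\ref{conv}) with $\gamma=3/2$.
\end{proof}

\section{The continuum voter model perturbation}\label{sec-cvmp}

In this section we prove Theorem \ref{main}, assuming Propositions
\ref{compare} and \ref{finite}.

\subsection{Construction of the CVMP}

{\bf Step 1. Finite dimensional distributions.} Assume (\ref{hyp1}) and
(\ref{hyp2}). There is a $T$ such that, for each $\delta\in(0,1)$, Proposition
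\ref{compare} applies with $\eps=\eps_n$ and $M=\lceil\delta/\eps_n\rceil$ for
all large $n$. Together with Proposition \ref{finite}, this gives
\[
\limsup_{n\to\infty}\P(\theta^n(\bv_n)=\bc)
-\liminf_{n\to\infty}\P(\theta^n(\bv_n)=\bc)\le 2C\sqrt\delta .
\]
As $\delta$ is arbitrary, $\theta^n(\bv_n)$ converges in law.

Sequences satisfying (\ref{hyp1}) and (\ref{hyp2}) exist: take $\eps_n$ small,
$b_n=b\eps_n$, $\kappa_n=\kappa\eps_n^2$, $g^n=g$ and $p^n=p$. Any two such
sequences can be interlaced to form a third one. Hence the limit law depends
only on $z^1,\dots,z^k$ and on $(b,\kappa,g,p,\lambda)$.

\medskip
{\bf Step 2. Pre-coloring.} The limit laws are consistent, because the discrete
ones are. By Kolmogorov's extension theorem, they are the finite dimensional
distributions of a field $(\bar\theta(z))_{z\in\R\times\R^+}$ with values in
$\{1,\dots,q\}$. Passing to the limit in Lemma \ref{split}(1), we find for each
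$t>0$ a constant $C_t$ such that
\begin{equation}\label{lip}
\P\big(\bar\theta(x,t)\ne\bar\theta(y,t)\big)\le C_t|x-y|,\qquad x,y\in\R .
\end{equation}

{\bf Step 3. Horizontal limits.} For every $(x,t)\in\R\times\R^+$, define the
nonempty set
\[
\theta(x,t)=\bigcap_{h>0}\big\{\bar\theta(y,t)\ :\ y\in\Q,\ 0<|y-x|<h\big\}.
\]

\subsection{Proof of Theorem \ref{main}}

Fix $t>0$. For a countable set $Q\subset\R$, let $J(Q)$ be the supremum, over
finite increasing sequences in $Q$, of the number of color changes of
$\bar\theta(\cdot,t)$ along the sequence. Inserting a point never lowers this
number. So (\ref{lip}) and monotone convergence give
\begin{equation}\label{jumps}
\E J(Q)\le C_t\operatorname{diam}(Q).
\end{equation}

Almost surely, then, $J(\Q\cap[-L,L])<\infty$ for all $L$. On this event, every
real $x$ has an $h>0$ such that $\bar\theta(\cdot,t)$ takes one value $c_-$ on
$\Q\cap(x-h,x)$ and one value $c_+$ on $\Q\cap(x,x+h)$. Thus $\theta(\cdot,t)$
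equals $\{c_-\}$ on $(x-h,x)$, equals $\{c_-,c_+\}$ at $x$, and equals
$\{c_+\}$ on $(x,x+h)$. It follows that no point has more than two colors, that
the points with two colors do not accumulate, and that away from them
$\theta(\cdot,t)$ is a locally constant single color. This is (2).

For a fixed $x$, apply (\ref{jumps}) to $Q=(\Q\cup\{x\})\cap[x-h,x+h]$. It
shows that $\P(\theta(x,t)\ne\{\bar\theta(x,t)\})\le 2C_th$ for every $h>0$.
So $\theta(x,t)=\{\bar\theta(x,t)\}$ almost surely. This proves (1) and, in
view of Steps 1 and 2, also (3). \qed

\section{Changing the range. Proof of Proposition \ref{compare}}
\label{sec-compare}

\subsection{Replacement of one site at a time}

Let $t_i$ be the level of $v^i$, and let $\tau=\max_i t_i$. We need two lemmas,
whose proofs are postponed to Sections \ref{sec-one} and \ref{sec-anc}. The
first bounds the effect of changing the range at one site. It involves the
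quantity
\[
e(t)=\sqrt M\,a(t)^{3/2}+M\eps\sum_{i:\,t_i\le t}a(t-t_i).
\]
By (\ref{elem}) and $M\eps\le1$,
\begin{equation}\label{esum}
\eps\sum_{t<\tau}e(t)\le C\sqrt{M\eps}+CM\eps\le C\sqrt{M\eps}.
\end{equation}

\begin{lem}\label{one}
Let $v=(x,t+1)$ be a site with $0\le t<\tau$. Let $A_0$ be a finite set of
sites of level $t$, and put $A=A_0\cup\{v^i:t_i\le t\}$. Let $F$ be a
$[0,1]$-valued function of the color of $v$ and the colors on $A$. Color the
levels up to $t$ by $\theta^n$. Let $\Delta$ be the mean of $F$ when $v$ uses
the rule of range $M$, minus its mean when $v$ uses the rule of range $1$. Then
\begin{enumerate}
\item $|\Delta|\le C\eps\,a(t)$;
\item $|\Delta|\le C\eps\,(1+|A_0|)\,e(t)$, provided that $|y-x|\ge2M$ for all
$(y,t)\in A_0$.
\end{enumerate}
\end{lem}

The second lemma says that the ancestors are few and usually well separated.
Call a site of $\xi_t$ \emph{crowded} if another site of $\xi_t$ lies within
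distance $4M$ of it. Let $N_t^*$ be the number of crowded sites of $\xi_t$.

\begin{lem}\label{anc}
In the model of range $M$,
\begin{enumerate}
\item $\E N_t^2\le C$ for all $t\le\tau$;
\item $\sum_{t=1}^\tau\E N^*_t\le CM/\eps$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{compare} (assuming Lemmas \ref{one} and
\ref{anc})]
Allow each site to have its own range, $1$ or $M$. There is a deterministic
finite set of sites outside of which no variable can affect the colors of
$\bv$. Start with all ranges equal to $M$, and go through the levels
$1,\dots,\tau$ in increasing order. On each level, switch the sites of this
finite set to range $1$ one at a time. Then switch the rest of the level, which
has no effect. This procedure turns $\P(\theta^n_M(\bv)=\bc)$ into
$\P(\theta^n(\bv)=\bc)$.

Consider the moment when a site $v$ of level $t+1$ is switched. All lower
levels have range $1$. All higher levels have range $M$, so $\xi_{t+1}$ has the
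same law as in Lemma \ref{anc}. Condition on the variables of all sites other
than $v$ at levels $t+1$ and above. They determine $\xi_{t+1}$, and they are
independent of the variables at $v$ and of the lower levels.

If $v\notin\xi_{t+1}$, the switch has no effect. If $v\in\xi_{t+1}$, let $A_0$
consist of the parents of the other sites of $\xi_{t+1}$, so that
$1+|A_0|\le2N_{t+1}$. The indicator that $\bv$ has colors $\bc$ is then a
function $F$ as in Lemma \ref{one}, the same before and after the switch.
Parents lie within horizontal distance $2M$ of their child. So Lemma
\ref{one}(2) applies unless $v$ is crowded, in which case we use Lemma
\ref{one}(1). Taking expectations and summing over $v$, we obtain
\[
\big|\P(\theta^n_M(\bv)=\bc)-\P(\theta^n(\bv)=\bc)\big|
\le C\eps\sum_{t<\tau}e(t)\,\E N_{t+1}^2+C\eps\sum_{t<\tau}a(t)\,\E N^*_{t+1}.
\]
The first term is at most $C\sqrt{M\eps}$, by Lemma \ref{anc}(1) and
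(\ref{esum}). In the second term, use $\E N^*_{t+1}\le\E N_{t+1}^2\le C$ for
$t\le M/\eps$. For larger $t$, use $a(t)\le\sqrt{\eps/M}$ and Lemma
\ref{anc}(2). This bounds the second term by
\[
C\eps\sqrt{M/\eps}+C\eps\sqrt{\eps/M}\cdot M/\eps=2C\sqrt{M\eps}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{one}}\label{sec-one}

We condition on $\omega_v=-1$. The case $\omega_v=1$ is the mirror image, with
$g^n_{j,i}$ in place of $g^n_{i,j}$. For $m\ge0$ put
\[
y_m=(x-1+2m,\,t),\qquad c_m=\theta^n(y_m),\qquad
\zeta_m=\big(\theta^n(w+2m)\big)_{w\in A},
\]
where $w+2m$ denotes a horizontal translate of $w$. The parents of $v$ are
$y_0$ and $y_M$ for range $M$, and $y_0$ and $y_1$ for range $1$. Define
\[
\Psi(i,j,\zeta)=\sum_{c}g^n_{i,j}(c)F(c,\zeta)-F(i,\zeta),\qquad
\psi_m=\E\,\Psi(c_0,c_m,\zeta_0).
\]
Then $|\Psi|\le1$ and $\Psi(i,i,\zeta)=0$. In particular $\psi_0=0$. For range
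$M$, the mean of $F$ is
\[
(1-\kappa_n)\,\E F(c_0,\zeta_0)+\kappa_n\sum_c p^n(c)\,\E F(c,\zeta_0)
+\frac{b_n}{M}\,\psi_M .
\]
Only the last term depends on $M$, so
\begin{equation}\label{telescope}
\Delta=b_n\Big(\frac{\psi_M}{M}-\psi_1\Big)
=\frac{b_n}{M}\sum_{m=0}^{M-1}\big(\psi_{m+1}-\psi_m-\psi_1\big).
\end{equation}
By Lemma \ref{split}(1), $|\psi_m|\le\P(c_0\ne c_m)\le Cm\,a(t)$. This proves
(1).

For (2), fix $m<M$. The law of $\theta^n$ is invariant under translation by
$2m$, so $\psi_1=\E\,\Psi(c_m,c_{m+1},\zeta_m)$. Therefore
\[
\psi_{m+1}-\psi_m-\psi_1=
\E\big[\Psi(c_0,c_{m+1},\zeta_0)-\Psi(c_0,c_m,\zeta_0)
-\Psi(c_m,c_{m+1},\zeta_m)\big].
\]
The bracket vanishes if $c_m=c_{m+1}$. It also vanishes if both $c_0=c_m$ and
$\zeta_0=\zeta_m$. So it can be nonzero only if the pair $\pi=\{y_m,y_{m+1}\}$
is split, and so is one of the following pairs $\pi'$ of width $m$:
\[
\{y_0,y_m\},\qquad \{w,w+2m\}\ \ (w\in A_0),\qquad
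\{v^i,v^i+2m\}\ \ (t_i\le t).
\]
The first of these does not overlap $\pi$. Neither does a pair of the second
kind, because by assumption $w$ lies to the left of $y_0$ or to the right of
$y_M$. For these $1+|A_0|$ pairs, Lemma \ref{split}(3) bounds the probability
that $\pi$ and $\pi'$ are split by $C\sqrt M\,a(t)^{3/2}$. For a pair of the
third kind, Lemma \ref{split}(2) and $a(t_i)\le C\eps$ bound it by
$CM\eps\,a(t-t_i)$. Hence
\[
|\psi_{m+1}-\psi_m-\psi_1|\le C(1+|A_0|)\,e(t),
\]
and (2) follows from (\ref{telescope}). \qed

\subsection{Proof of Lemma \ref{anc}}\label{sec-anc}

Recall that $\xi_r$ consists of the first parents of the sites of $\xi_{r+1}$,
the second parents of its branch sites, and those $v^i$ that have level $r$.

\medskip
{\bf Step 1. The second moment.} Fix $s\le\tau$. For $s\le r\le\tau$, let $Y_r$
be the set of sites of level $s$ that lie on a walk from
$\xi_r\cup\{v^1,\dots,v^k\}$. Then $|Y_\tau|\le k$ and $Y_s=\xi_s$. For
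$r<\tau$ we have $Y_{r+1}\subseteq Y_r$ and $|Y_r|\le2N_{r+1}+k$.

Each point of $Y_r\setminus Y_{r+1}$ lies on the walk from $v''$ for some
branch site $v\in\xi_{r+1}$ such that the pair $\{v',v''\}$ survives $r-s$
steps. Given $\xi_{r+1}$, each of its sites has this property with probability
\[
\frac{b_n}{M}\,h_{r-s}(M)\le C\eps\,a(r+1-s).
\]
Note that $M$ has cancelled. It follows that
\[
\E\big[|Y_r|^2-|Y_{r+1}|^2\big]
\le 2\,\E\big[(2N_{r+1}+k)\,|Y_r\setminus Y_{r+1}|\big]
\le C\eps\,a(r+1-s)\,\E N_{r+1}^2 .
\]
Summing over $r$ gives
\[
\E N_s^2\le k^2+C\eps\sum_{r=s+1}^\tau a(r-s)\,\E N_r^2 .
\]
Now (1) follows from Lemma \ref{gronwall}, applied with $\gamma=0$ to
$f(t)=\E N_{\tau-t}^2$. This function is finite because $N_{\tau-t}\le k2^t$.

\medskip
{\bf Step 2. Crowded ancestors.} Let $D=3M$ and
$\phi(m)=D^2-\big((D-m)^+\big)^2$. On $[0,\infty)$ this function is concave and
nondecreasing, with $\phi(0)=0$ and $\phi\le D^2$. For a finite set $X$ of
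sites of one level, let $V(X)$ be the sum of $\phi(\mbox{width})$ over the
pairs of consecutive sites of $X$. We follow $V$ as $\xi_t$ is transformed into
$\xi_{t-1}$.

First move each site to its first parent. This preserves the order, and a pair
that merges contributes $\phi(0)=0$. The term of a pair of width $m$ changes on
average by
\[
\tfrac14\big(\phi(m+1)-2\phi(m)+\phi(m-1)\big).
\]
This is never positive, and it equals $-\frac12$ if $1\le m\le2M$. At least
$N_t^*/2$ consecutive pairs have such a width. So $V$ decreases on average by
at least $N^*_t/4$.

Next insert the second parents of the branch sites and the $v^i$ of level
$t-1$. Since $\phi$ is nondecreasing and at most $D^2$, each insertion raises
$V$ by at most $D^2$. Altogether,
\[
\E V(\xi_{t-1})\le\E V(\xi_t)-\tfrac14\E N^*_t
+D^2\Big(\frac{b_n}{M}\,\E N_t+\#\{i:t_i=t-1\}\Big).
\]
Sum over $1\le t\le\tau+1$, and use $\xi_{\tau+1}=\emptyset$, $V\ge0$ and
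Step 1. We get
\[
\sum_{t=1}^\tau\E N_t^*\le 4D^2\Big(\frac{C}{M\eps}+k\Big)\le \frac{CM}{\eps},
\]
because $M\le1/\eps$. This is (2). \qed

\section{Convergence at a bounded branching rate. Proof of Proposition
\ref{finite}}\label{sec-finite}

We work in the model of range $M_n=\lceil\delta/\eps_n\rceil$. Call the branch
sites and the kill sites \emph{marks}. The probabilities of these two types
satisfy
\begin{equation}\label{rates}
\eps_n^{-2}\,b_n/M_n\to b/\delta,\qquad \eps_n^{-2}\kappa_n\to\kappa .
\end{equation}
Let $K(\bv)$ be the number of marks among the ancestors of $\bv$, and set
\[
Q_n^m(\bv,\bc)=\P\big(\theta^n_{M_n}(\bv)=\bc,\ K(\bv)=m\big).
\]
Since $\xi_t$ is independent of the types at level $t$, we have
$\E K(\bv_n)=(b_n/M_n+\kappa_n)\sum_{t\ge1}\E N_t$. By (\ref{rates}) and Lemma
\ref{anc}(1), this is bounded in $n$. It is therefore enough to prove the
following for each $m\ge0$:
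\begin{itemize}
\item[$(\mathrm H_m)$] $Q^m_n(\bv_n,\bc)$ converges, for every $k$, every $\bc$
and every sequence $\bv_n$ satisfying (\ref{hyp2}).
\end{itemize}

Let $\Gamma_n$ be the set of sites of positive level on the $k$ walks from
$\bv_n$. It is a disjoint union of $k$ pieces, the $i$-th piece being the part
of the $i$-th walk before it meets a walk of smaller index or reaches level
$0$. The types are independent of the signs, so given $\Gamma_n$ they are
i.i.d.\ along these pieces. Now combine Fact \ref{donsker}, (\ref{rates}) and
the Poisson approximation of Bernoulli sequences. After rescaling, the walks,
their meeting times and the marks on $\Gamma_n$ converge jointly in law. In the
limit, the two types of marks form independent Poisson processes, with rates
$b/\delta$ and $\kappa$ per unit time, on the union of the coalescing Brownian
paths above time $0$. Almost surely no meeting occurs at time $0$, and the
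finitely many marks have distinct times, none of which is a starting or a
meeting time.

\medskip
{\bf The case $m=0$.} We have $K(\bv_n)=0$ exactly when $\Gamma_n$ contains no
mark. In that case, partition $\{1,\dots,k\}$ according to the positions of the
walks at level $0$. The blocks receive independent colors of law $\lambda$. The
partition converges in law jointly with the indicator that $\Gamma_n$ contains
no mark. This proves $(\mathrm H_0)$.

\medskip
{\bf The induction step from $m-1$ to $m$.} Let $G_n$ be the event that
$\Gamma_n$ contains a unique highest mark. The probability that $K(\bv_n)\ge1$
while $G_n$ fails tends to $0$. On $G_n$, call this mark $u$ and let $\sigma$
be its level. We define a new tuple $\bw_n$ of sites below level $\sigma$. If
$v^i_n$ has level at least $\sigma$, let $w^i_n$ be the site of its walk at
level $\sigma-1$. Otherwise let $w^i_n=v^i_n$. If $u$ is a branch site, append
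$w_n^{k+1}=u''$. Then
\[
K(\bv_n)=1+K(\bw_n).
\]

Let $\chi_n$ record the type of $u$, its sign, and the set $I$ of indices whose
walks visit $u$. It takes values in a fixed finite set. For $i\notin I$, the
site $v^i_n$ has the color of $w^i_n$. For $i\in I$, it has the color of $u$,
which is sampled from $p^n$, or from $g^n$ using the colors of $w^i_n=u'$ and
$w_n^{k+1}=u''$. Thus the colors of $\bv_n$ are obtained from the colors $\bc'$
of $\bw_n$ through a transition matrix $R_n^{\chi_n}(\bc',\bc)$. For fixed
$\chi$, each entry of $R_n^\chi$ is either $0$ or a fixed entry of $p^n$ or
$g^n$, and so it converges.

We can find $u$, $\bw_n$ and $\chi_n$ by revealing the signs and types level by
level from above, stopping at level $\sigma$. This does not reveal $U_u$ or
anything below level $\sigma$. Hence
\begin{equation}\label{recursion}
Q^m_n(\bv_n,\bc)=\E\Big[\mathbf 1_{G_n}\sum_{\bc'}
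Q_n^{m-1}(\bw_n,\bc')\,R_n^{\chi_n}(\bc',\bc)\Big]+o(1).
\end{equation}

Give $(S_{\eps_n}(\bw_n),\chi_n)$ an isolated cemetery value outside $G_n$.
This pair converges in law. Indeed, the walks and the marks on them converge
jointly. The sign $\omega_u$ is uniform given the walks and marks down to level
$\sigma$. Finally, the rescaled horizontal displacement from $u$ to $u''$ is
$-2\delta\omega_u+o(1)$. Outside the cemetery, the limit points lie in
$\R\times\R^+$ almost surely.

By the Skorohod representation theorem, we may assume that the pair converges
almost surely. Then either it is eventually in the cemetery, or $\chi_n$ is
eventually constant and $\bw_n$ satisfies (\ref{hyp2}). By
$(\mathrm H_{m-1})$, the integrand in (\ref{recursion}) converges almost
surely. It is bounded by $1$, so $(\mathrm H_m)$ follows. This completes the
proof of Proposition \ref{finite}, and with it that of Theorem \ref{main}. \qed

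\end{document}
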